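\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{On the Asymptotic Diameter of Multi-Associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The flip-graph of the $k$-triangulations of a convex polygon with $n$ vertices is proven to have diameter at least $3k(n-4k^2-7k+4)/2$. For fixed $k\geq2$, the best lower bound available so far grows like $(k+1/2)n$, and the best upper bound like $2kn$. In particular, the ratio between the diameter of this graph and its degree is at least $3/2-o(1)$ whenever $n/k^2$ goes to infinity.
\end{abstract}

\section{Introduction}\label{sec:intro}

A $k$-triangulation of a convex polygon with $n$ vertices is a maximal set of edges on this polygon, no $k+1$ of which cross pairwise. These objects go back to work by Vasilis Capoyleas and J\'anos Pach \cite{CP92}. Tomoki Nakamigawa \cite{Nak00} and, independently, Andreas Dress, Jack Koolen, and Vincent Moulton \cite{DKM02} proved that any two of them are connected by a sequence of flips, each of which exchanges a single edge. The resulting flip-graph is regular of degree $k(n-2k-1)$. It is the dual graph of a simplicial sphere called the multi-associahedron (see \cite{PS09,Stu11}). When $k=1$, it is the graph of the classical associahedron.

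Denote by $\Delta(n,k)$ the diameter of this flip-graph. Daniel Sleator, Robert Tarjan, and William Thurston \cite{STT88} established that $\Delta(n,1)=2n-10$ for all large $n$, and Lionel Pournin \cite{Pou14} that this equality holds whenever $n>12$. For larger $k$, not even the growth rate of $\Delta(n,k)$ is known. The problem is discussed in \cite{Nak00,PS09,Pil10}, and surveyed by Cesar Ceballos and Vincent Pilaud in \cite[Section~5]{CP16}. The known bounds take the form
\begin{equation}\label{eq:known}
\left(k+\frac{1}{2}\right)n-O(k^2)\leq\Delta(n,k)\leq2k(n-2k-1),
\end{equation}
where the constant term of the upper bound can be improved for large $n$ \cite{Pil10}. The term $kn$ in the lower bound is the trivial one: it counts the edges by which two $k$-triangulations can differ. What (\ref{eq:known}) adds to it does not grow with $k$. It was therefore conceivable that, for large $k$, all but a vanishing fraction of the flips along any geodesic replace an edge of the first $k$-triangulation directly by an edge of the last one. This is ruled out here.

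\begin{theorem}\label{thm:main}
For any positive integers $k$ and $n$ such that $n\geq2k+1$,
\[
\Delta(n,k)\geq\frac{3}{2}\,k\,(n-4k^2-7k+4).
\]
\end{theorem}

This improves the coefficient of $n$ in (\ref{eq:known}) for every $k\geq2$. It also shows that
\[
\frac{3}{2}-o(1)\leq\frac{\Delta(n,k)}{kn}\leq2
\]
whenever $n/k^2$ goes to infinity, whether $k$ is fixed or not. Theorem~\ref{thm:main} does not close the remaining gap: the exact growth rate is still open when $k\geq2$.

The proof is based on an idea from Pournin's article on the diameter of cyclohedra \cite{Pou17}, which originates in \cite{Pou14}. Assume that an edge of one triangulation cuts off an arc of the polygon, and that another triangulation meets this arc in a zigzag. Then each vertex of the arc accounts for two flips instead of one \cite[Lemma~3]{Pou17}. This is proven there by deleting the vertices of the arc, and by counting separately the flips that disappear in the process. Here, the same opposition is set up between $2k$ arcs and $k^2$ zigzags at once. Vertex deletions themselves cannot be used, because merging two consecutive vertices of a $k$-triangulation does not always result in a $k$-triangulation. They are replaced by a weight that measures how much is left of the zigzags, and that is unaffected by the flips that introduce an edge within an arc.

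Two other ingredients are borrowed. The first one is the description of flips in terms of star polygons, due to Vincent Pilaud and Francisco Santos \cite{PS09}. The second one is the representation of $k$-triangulations by pipes or pseudolines \cite{PP12,SS12,Stu11}. Bounding flip distances by means of a quantity that varies little under a flip is classical \cite{STT88}.

Definitions and known results are collected in Section~\ref{sec:flips}. The distant pairs are built in Section~\ref{sec:pairs}, where Theorem~\ref{thm:main} is reduced to a more general inequality. The weight is introduced in Section~\ref{sec:weight}, and the inequality is established in Section~\ref{sec:proof}. Section~\ref{sec:discussion} comments on what is left open.

\section{Multi-triangulations and their flips}\label{sec:flips}

Throughout the article, $k$ is a positive integer and $\pi$ is a convex polygon with $n\geq2k+1$ vertices, labeled clockwise by the integers modulo $n$. An \emph{edge} is a set of two distinct vertices of $\pi$, and a \emph{side} is an edge of the form $\{v,v+1\}$. Two edges \emph{cross} when they are disjoint and their vertices alternate along the boundary of $\pi$. The clockwise arc of this boundary from a vertex $u$ to a vertex $v$ is denoted by $[u,v]$.

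\begin{definition}
A \emph{$k$-triangulation} of $\pi$ is a set of edges that does not contain $k+1$ pairwise crossing edges, and that is maximal for this property. Two $k$-triangulations $T$ and $T'$ are related by a \emph{flip} when $T\setminus T'=\{e\}$ and $T'\setminus T=\{f\}$ for some edges $e$ and $f$. The flip from $T$ to $T'$ is then said to \emph{remove} $e$ and to \emph{introduce} $f$.
\end{definition}

The least number of flips needed to change a $k$-triangulation $T$ into a $k$-triangulation $T'$ is denoted by $\delta(T,T')$, so that $\Delta(n,k)$ is the largest value of $\delta$. The following is proven in \cite{Nak00,DKM02} (see also \cite{PS09}).

\begin{theorem}\label{thm:count}
Every $k$-triangulation of $\pi$ has exactly $k(2n-2k-1)$ edges.
\end{theorem}

The part played by triangles when $k=1$ is played in general by star polygons.

\begin{definition}
Let $s_0,\ldots,s_{2k}$ be distinct vertices of $\pi$ in clockwise order, with indices taken modulo $2k+1$. The set $R$ of the edges $\{s_i,s_{i+k}\}$ is a \emph{$k$-star}. The arc $[s_{i+k},s_{i+k+1}]$ is said to be \emph{opposite} $s_i$ in $R$. An edge $\{s_i,w\}$ \emph{bisects $R$ at $s_i$} when $w$ is an interior vertex of this arc.
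\end{definition}

An edge that bisects $R$ at $s_i$ crosses the $k$ edges $\{s_{i+t},s_{i+t+k}\}$, where $1\leq t\leq k$, and these edges cross pairwise. Hence:

\begin{lemma}\label{lem:bisector}
If a $k$-triangulation contains a $k$-star $R$, then none of its edges bisects $R$.
\end{lemma}

The only other result that will be needed is due to Pilaud and Santos \cite[Sections~4 and~5]{PS09}.

\begin{theorem}\label{thm:stars}
Consider a flip from $T$ to $T'$ that removes an edge $e$ and introduces an edge $f$. Exactly two of the $k$-stars contained in $T'$ admit $f$ as an edge. One of them is bisected by $e$ at a vertex of $e$, and the other is bisected by $e$ at the other vertex of $e$.
\end{theorem}

In the terminology of \cite{PS09}, $e$ is the common bisector of these two $k$-stars. It bisects them at different vertices because an angle of a $k$-triangulation belongs to at most one of its $k$-stars.

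\section{Distant pairs of multi-triangulations}\label{sec:pairs}

Write $n=2kN+r$, where $N$ and $r$ are integers and $0\leq r<2k$. For $0\leq a<2k$, the set
\[
B_a=\{aN,aN+1,\ldots,aN+N-1\}
\]
will be called a \emph{block}. The last $r$ vertices of $\pi$ do not belong to any block. An edge is \emph{internal} when it is contained in a block, and \emph{external} otherwise. The number of external edges in a set $E$ of edges is denoted by $x(E)$.

Consider two integers $a$ and $b$ of different parities such that $0\leq a<b<2k$. The set $C_{a,b}$ of the edges with a vertex in $B_a$ and a vertex in $B_b$ will be called a \emph{cell}. There are $k^2$ cells. They are pairwise disjoint and only contain external edges. The cell $C_{a,b}$ is identified with the square grid $\{1,\ldots,N\}^2$ by letting the point $(i,j)$ stand for the edge
\[
\{aN+i-1,\,bN+j-1\}.
\]
Two edges $(i,j)$ and $(i',j')$ of the same cell cross if and only if $(i-i')(j-j')>0$.

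\begin{definition}
The \emph{zigzag} of a cell is the set of its edges $(i,j)$ such that $i+j$ is equal to $N$ or to $N+1$. The union of the zigzags of all the cells is denoted by $Z$.
\end{definition}

Each zigzag has $2N-1$ edges, and therefore
\begin{equation}\label{eq:Z}
|Z|=k^2(2N-1)=k(n-r-k).
\end{equation}

\begin{lemma}\label{lem:Z}
The set $Z$ is contained in a $k$-triangulation of $\pi$.
\end{lemma}
\begin{proof}
Sort the cells $C_{a,b}$ into classes according to the residue of $a+b$ modulo $2k$. As this residue is odd, there are $k$ classes. The pairs $\{a,b\}$ that correspond to a given class are parallel chords of a regular polygon with $2k$ vertices. Hence, edges from two different cells of the same class never cross. Two edges of the same zigzag do not cross either, because the sums of their coordinates differ by at most $1$. This splits $Z$ into $k$ sets of pairwise non-crossing edges. As a consequence, $Z$ does not contain $k+1$ pairwise crossing edges, and it can be extended into a $k$-triangulation.
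\end{proof}

From now on, $A^-$ is any $k$-triangulation of $\pi$ that contains $Z$. The following inequality, proven in Section~\ref{sec:proof}, states that $A^-$ is far from every $k$-triangulation with few external edges. Counting edges would give the same statement with $1$ in place of $3/2$.

\begin{theorem}\label{thm:ineq}
For any $k$-triangulation $T$ of $\pi$,
\[
\delta(A^-,T)\geq\frac{3}{2}\bigl(|Z|-x(T)\bigr).
\]
\end{theorem}

The lower bound on the diameter is obtained from it as follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It can be assumed that $n>4k^2+7k-4$, since the bound is otherwise not positive. In this case, $n\geq2k(2k+1)$, and $N\geq2k+1$.

Choose a $k$-triangulation of the convex hull of each block. Edges contained in different blocks do not cross. The union of these $2k$ sets can therefore be extended into a $k$-triangulation $A^+$ of $\pi$. By Theorem~\ref{thm:count}, applied to $\pi$ and to each block,
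\[
x(A^+)\leq k(2n-2k-1)-2k^2(2N-2k-1)=k(4k^2+2r-1).
\]
According to (\ref{eq:Z}) and to Theorem~\ref{thm:ineq},
\[
\delta(A^-,A^+)\geq\frac{3}{2}\,k\,(n-3r-4k^2-k+1),
\]
and the result follows because $r\leq2k-1$.
\end{proof}

Theorem~\ref{thm:ineq} also bounds the eccentricity of any $k$-triangulation whose edges are short on average. Here, the \emph{length} of an edge is the number of sides in the shorter of the two arcs between its vertices.

\begin{corollary}
If the edges of a $k$-triangulation $T$ of $\pi$ have average length $\lambda$, then some $k$-triangulation of $\pi$ is at distance at least $3k(n-4k\lambda-7k)/2$ from $T$.
\end{corollary}
\begin{proof}
An edge of length $l$ is internal for at least $2k(N-l)$ of the $n$ cyclic relabelings of the vertices of $\pi$. It is therefore external for at most $2k(l+1)$ of them. Since $T$ has fewer than $2kn$ edges, $x(T)\leq4k^2(\lambda+1)$ for one of these relabelings. By (\ref{eq:Z}), $|Z|\geq k(n-3k)$, and it remains to apply Theorem~\ref{thm:ineq} for that relabeling.
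\end{proof}

\section{The weight of a set of edges}\label{sec:weight}

In this section, $E$ is an arbitrary set of edges, and not necessarily a $k$-triangulation.

Consider a cell $C$, viewed as the grid $\{1,\ldots,N\}^2$. A \emph{step} of $C$ is a move from a point $(i,j)$ of $\mathbb{Z}^2$ to $(i+1,j)$ or to $(i,j+1)$, at least one of whose ends belongs to $C$. The step is \emph{horizontal} in the former case and \emph{vertical} in the latter. Two steps are \emph{parallel} when they are both horizontal or both vertical.

A \emph{pipe of $E$ in $C$} is a path made of steps, built as follows. It starts at a point $(0,j)$ or $(i,0)$, with a step that enters $C$. At each point of $C$ that it reaches, it changes direction if this point belongs to $E$, and goes straight otherwise. It ends with the step by which it leaves $C$.

Each step of $C$ belongs to exactly one pipe, and exactly two distinct pipes go through each point of $C$. The sum of the coordinates increases by $1$ at each step. It is at most $N$ at the beginning of a pipe, and greater than $N$ at its end. Hence, every pipe has a unique step along which this sum goes from $N$ to $N+1$. This will be called its \emph{middle step}.

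\begin{definition}
The \emph{weight} of a pipe is the number of steps, among its first and its last, that are not parallel to its middle step. The \emph{weight} $\omega(E)$ of $E$ is the sum of the weights of the pipes of $E$ in all the cells.
\end{definition}

Note that $\omega(E)$ only depends on the edges of $E$ that belong to a cell. In particular, it does not depend on the internal edges of $E$.

\begin{lemma}\label{lem:values}
The weight of the empty set is $0$, and the weight of $Z$ is $2|Z|$.
\end{lemma}
\begin{proof}
The pipes of the empty set never change direction. A pipe of $Z$ can only change direction at the two ends of its middle step, and its weight is therefore the number of times it does so. As exactly two pipes change direction at each point of $Z$, the result follows.
\end{proof}

\begin{lemma}\label{lem:toggle}
If $e$ is an edge of a cell $C$, and $e$ does not belong to $E$, then
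\[
|\omega(E\cup\{e\})-\omega(E)|\leq2.
\]
If, in addition, the two pipes of $E$ through $e$ have parallel first steps and parallel last steps, then $\omega(E\cup\{e\})=\omega(E)$.
\end{lemma}
\begin{proof}
Cut each of the two pipes of $E$ through $e$ at this point into an initial part and a final part. The pipes of $E\cup\{e\}$ are obtained by exchanging the two final parts. No other pipe is modified. Write $e=(i,j)$.

If $i+j\leq N$, then each final part contains both a middle step and a last step. As far as weights are concerned, the operation then only exchanges the first steps of the two pipes. Each of the two weights changes by at most $1$, and neither changes when these first steps are parallel.

If $i+j>N$, then each initial part contains both a first step and a middle step. The operation only exchanges the last steps, and the same argument applies.
\end{proof}

\begin{lemma}\label{lem:bounds}
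For any set $E$ of edges, $\omega(E)\leq2x(E)$. If $E$ contains $Z$, then
\[
\omega(E)\geq2|Z|-2\bigl(x(E)-|Z|\bigr).
\]
\end{lemma}
\begin{proof}
Build $E$ by adding edges one at a time, starting from the empty set for the first inequality and from $Z$ for the second one. Adding an internal edge does not change the weight and, by Lemma~\ref{lem:toggle}, adding an external edge changes it by at most $2$. The initial weights are given by Lemma~\ref{lem:values}.
\end{proof}

\section{Proof of the main inequality}\label{sec:proof}

The main point of this section is that a flip cannot both introduce an internal edge and modify the weight. In order to prove this, pipes first need to be related to $k$-stars. This relation is the one that underlies \cite{PP12,SS12,Stu11}, and a short proof is given for completeness.

A step of the cell $C_{a,b}$ rotates an edge around one of its vertices, while its other vertex moves clockwise along a side of $\pi$. The fixed vertex will be called the \emph{pivot} of the step, and the step will be said to \emph{sweep} that side. Explicitly:
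\begin{itemize}
\item the step from $(i,j)$ to $(i,j+1)$ has pivot $aN+i-1$ and sweeps $\{bN+j-1,bN+j\}$,
\item the step from $(i,j)$ to $(i+1,j)$ has pivot $bN+j-1$ and sweeps $\{aN+i-1,aN+i\}$.
\end{itemize}
Two steps of a cell are parallel if and only if their pivots belong to the same block. Moreover, the sides swept by the first and by the last step of a pipe are external, since each of them joins an end of a block to a vertex outside of this block.

A step \emph{follows} a $k$-star $R$ when its pivot is a vertex of $R$, and the side it sweeps lies in the arc opposite this vertex in $R$.

\begin{lemma}\label{lem:follow}
Let $R$ be a $k$-star contained in a $k$-triangulation $T$. If some step of a pipe of $T$ follows $R$, then all the steps of this pipe follow $R$.
\end{lemma}
\begin{proof}
Consider two consecutive steps of the pipe, and the point $z$ of the cell at which they meet. It suffices to show that if one of them follows $R$, then so does the other. Denote the vertices of $R$ by $s_0,\ldots,s_{2k}$ in clockwise order.

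Assume that the earlier step follows $R$, and call its pivot $s_i$. Then $z=\{s_i,w\}$, where $\{w-1,w\}$ lies in $[s_{i+k},s_{i+k+1}]$. If $w\neq s_{i+k+1}$, then $z$ bisects $R$ and, by Lemma~\ref{lem:bisector}, it does not belong to $T$. In this case, the later step has pivot $s_i$ and sweeps $\{w,w+1\}$, which lies in the same arc. If $w=s_{i+k+1}$, then $z$ belongs to $R$, and the pipe changes direction at $z$. The later step then has pivot $s_{i+k+1}$ and sweeps $\{s_i,s_i+1\}$. This side lies in $[s_i,s_{i+1}]$, which is the arc opposite $s_{i+k+1}$.

Now assume that the later step follows $R$, and call its pivot $s_i$. Then $z=\{s_i,w\}$, where $\{w,w+1\}$ lies in $[s_{i+k},s_{i+k+1}]$. If $w\neq s_{i+k}$, then $z$ bisects $R$, so that the earlier step has pivot $s_i$ and sweeps $\{w-1,w\}$, which lies in the same arc. If $w=s_{i+k}$, then $z$ belongs to $R$. The earlier step then has pivot $s_{i+k}$ and sweeps $\{s_i-1,s_i\}$. This side lies in $[s_{i-1},s_i]$, which is the arc opposite $s_{i+k}$.
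\end{proof}

\begin{lemma}\label{lem:local}
Assume that an edge of a $k$-star $R$ is contained in a block $B$. If a step follows $R$ and sweeps an external side, then its pivot belongs to $B$.
\end{lemma}
\begin{proof}
Let $f$ be an edge of $R$ contained in $B$. The two arcs between the vertices of $f$ contain $k+1$ and $k+2$ vertices of $R$, ends included. All the vertices of one of these arcs belong to $B$. Hence, the vertices of $R$ can be labeled $s_0,\ldots,s_{2k}$ clockwise in such a way that all the vertices of $[s_0,s_k]$ belong to $B$.

A vertex of $R$ outside of $B$ is then of the form $s_i$ with $k<i\leq2k$. The arc opposite this vertex is $[s_{i-k-1},s_{i-k}]$, which is contained in $[s_0,s_k]$. All the sides in this arc are therefore internal, and the result follows.
\end{proof}

\begin{lemma}\label{lem:neutral}
If a flip from $T$ to $T'$ introduces an internal edge, then $\omega(T')=\omega(T)$.
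\end{lemma}
\begin{proof}
Call $e$ the edge removed by the flip, $f$ the edge it introduces, and $B$ the block that contains $f$. As $f$ does not belong to any cell,
\[
\omega(T)=\omega(T'\cup\{e\}).
\]
The result is immediate when $e$ does not belong to any cell either. Assume that $e$ belongs to a cell $C$, and write $e=\{v,w\}$.

Since $e$ is not in $T'$, the two pipes of $T'$ through $e$ go straight at this point. One of them leaves $e$ by a step with pivot $v$ that sweeps $\{w,w+1\}$. By Theorem~\ref{thm:stars}, $T'$ contains a $k$-star $R$ that admits $f$ as an edge and that is bisected by $e$ at $v$. This step therefore follows $R$. By Lemma~\ref{lem:follow}, so do the first and the last step of the pipe. These two steps sweep external sides and, according to Lemma~\ref{lem:local}, their pivots belong to $B$.

The other pipe of $T'$ through $e$ leaves this point by a step with pivot $w$. The same argument, applied to the second $k$-star provided by Theorem~\ref{thm:stars}, shows that the pivots of its first and last steps belong to $B$ as well. These four steps of $C$ are therefore parallel, and Lemma~\ref{lem:toggle} yields $\omega(T'\cup\{e\})=\omega(T')$.
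\end{proof}

The flips that reduce the number of external edges and the flips that reduce the weight can now be counted separately.

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
Consider a sequence of $\delta(A^-,T)$ flips that changes $A^-$ into $T$. Call $p$ the number of these flips that introduce an internal edge, and $q$ the number of those that introduce an external edge.

A flip of the first kind decreases the number of external edges by at most $1$, and a flip of the second kind does not decrease it. Hence,
\begin{equation}\label{eq:p}
p\geq x(A^-)-x(T).
\end{equation}

By Lemma~\ref{lem:neutral}, a flip of the first kind does not modify the weight. A flip of the second kind removes one edge and adds another, so that by Lemma~\ref{lem:toggle} it decreases the weight by at most $4$. Therefore, $4q\geq\omega(A^-)-\omega(T)$. As $A^-$ contains $Z$, Lemma~\ref{lem:bounds} gives
\begin{equation}\label{eq:q}
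q\geq|Z|-\frac{x(A^-)}{2}-\frac{x(T)}{2}.
\end{equation}

Summing (\ref{eq:p}) and (\ref{eq:q}), one obtains
\[
\delta(A^-,T)\geq|Z|+\frac{x(A^-)}{2}-\frac{3}{2}\,x(T).
\]
Since all the edges of $Z$ are external, $x(A^-)\geq|Z|$, which completes the proof.
\end{proof}

\section{Discussion}\label{sec:discussion}

The coefficients of $n$ in the bounds on $\Delta(n,k)$ compare as follows for the first few values of $k$:
\[
\begin{array}{l|cccccc}
k & 2 & 3 & 4 & 5 & 6 & 7\\
\hline
\mbox{lower bound in (\ref{eq:known})} & 5/2 & 7/2 & 9/2 & 11/2 & 13/2 & 15/2\\
\mbox{Theorem~\ref{thm:main}} & 3 & 9/2 & 6 & 15/2 & 9 & 21/2\\
\mbox{upper bound in (\ref{eq:known})} & 4 & 6 & 8 & 10 & 12 & 14
\end{array}
\]

When $k=1$, Theorem~\ref{thm:main} gives $3n/2-O(1)$, whereas the diameter is $2n-10$ for large $n$. It is therefore natural to ask whether $\Delta(n,k)$ grows like $2kn$ for every fixed $k$. The argument above does not reach this value. It charges one flip for each internal edge to be introduced and half a flip for each edge of $Z$, but it uses nothing about the way the blocks are triangulated in $A^+$. The charge of half a flip cannot be increased with the same weight, because a flip may decrease $\omega$ by $4$. For instance, this happens when $k=1$, $n=6$, and the edge $\{1,4\}$ of $A^-$ is replaced by $\{0,3\}$.

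Finally, the term of order $k^3$ in Theorem~\ref{thm:main} comes from the $2k$ blocks, each of which is responsible for about $2k^2$ external edges of $A^+$. The theorem is therefore only informative when $n$ is at least a constant multiple of $k^2$. It does not tell whether the diameter of the flip-graph still exceeds its degree by a constant factor when $n$ is proportional to $k$.

\begin{thebibliography}{99}

\bibitem{CP92}
V.~Capoyleas and J.~Pach, A Tur\'an-type theorem on chords of a convex polygon, \emph{J. Combin. Theory Ser. B} 56 (1992), 9--15.

\bibitem{CP16}
C.~Ceballos and V.~Pilaud, The diameter of type D associahedra and the non-leaving-face property, \emph{European J. Combin.} 51 (2016), 109--124.

\bibitem{DKM02}
A.~Dress, J.~Koolen, and V.~Moulton, On line arrangements in the hyperbolic plane, \emph{European J. Combin.} 23 (2002), 549--557.

\bibitem{Nak00}
T.~Nakamigawa, A generalization of diagonal flips in a convex polygon, \emph{Theoret. Comput. Sci.} 235 (2000), 271--282.

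\bibitem{Pil10}
V.~Pilaud, \emph{Multitriangulations, pseudotriangulations and some problems of realization of polytopes}, Ph.D. thesis, 2010, arXiv:1009.1605.

\bibitem{PP12}
V.~Pilaud and M.~Pocchiola, Multitriangulations, pseudotriangulations and primitive sorting networks, \emph{Discrete Comput. Geom.} 48 (2012), 142--191.

\bibitem{PS09}
V.~Pilaud and F.~Santos, Multitriangulations as complexes of star polygons, \emph{Discrete Comput. Geom.} 41 (2009), 284--317.

\bibitem{Pou14}
L.~Pournin, The diameter of associahedra, \emph{Adv. Math.} 259 (2014), 13--42.

\bibitem{Pou17}
L.~Pournin, The asymptotic diameter of cyclohedra, \emph{Israel J. Math.} 219 (2017), 609--635, arXiv:1410.5259.

\bibitem{SS12}
L.~Serrano and C.~Stump, Maximal fillings of moon polyominoes, simplicial complexes, and Schubert polynomials, \emph{Electron. J. Combin.} 19 (2012), P16.

\bibitem{STT88}
D.~Sleator, R.~Tarjan, and W.~Thurston, Rotation distance, triangulations, and hyperbolic geometry, \emph{J. Amer. Math. Soc.} 1 (1988), 647--681.

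\bibitem{Stu11}
C.~Stump, A new perspective on $k$-triangulations, \emph{J. Combin. Theory Ser. A} 118 (2011), 1794--1800.

\end{thebibliography}

\end{document}
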